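\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\rP}{{\rm P}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\rG}{{\rm G}}
\newcommand{\bF}{\mathbf F}
\newcommand{\sn}[1]{|#1|_{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large Transport-Based Distribution Functions in Hilbert Spaces:\\[1mm] Regularity, Irregularity, and Glivenko--Cantelli}
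\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper has two parts. The first one determines when Caffarelli's theorem on the continuity of monotone transport maps holds in a separable Hilbert space. Fix a boundedly supported, nondegenerate, log-concave reference measure $\rQ$ and a continuous seminorm. Consider the sources $\rP$ whose density with respect to a Gaussian measure is bounded away from zero and infinity on every ball of that seminorm. We prove that all of them have an everywhere differentiable transport potential if and only if convex sets of large $\rQ$-probability survive a small erosion by the dual ball. This condition always holds in finite dimension, and it always holds when the density bounds are global. For the uniform law on a Hilbert cube with half-sides $\lambda_j$, it holds exactly when the seminorms of the vectors $e_j/\lambda_j$ are summable. It never holds for the norm of an infinite-dimensional space, where smooth positive densities can produce discontinuous maps. In the second part, for compactly supported $\rQ$, we show that the same condition is necessary and sufficient for uniform consistency of empirical transport ranks on bounded sets, without moment assumptions. Under global bounds and a tail condition, we obtain a Glivenko--Cantelli theorem, in norm and uniformly over the whole Hilbert space. It covers Gaussian laws, their bounded perturbations and location mixtures, and laws of diffusions.
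\end{abstract}

\section{Introduction}

\subsection{Caffarelli and Glivenko--Cantelli}

Let $\rP$ be an absolutely continuous probability measure on $\R^d$, and let $\rQ$ be a boundedly supported reference measure. By McCann's theorem \cite{McCann}, a $\rP$-a.s.\ unique gradient of a convex function, $\bF=\nabla\psi$, pushes $\rP$ forward to $\rQ$. This map serves as a multivariate distribution function, and its empirical version provides distribution-free ranks \cite{CGHH,HBCM,GS}.

McCann's theorem defines $\bF$ only almost everywhere, which is not enough for a Glivenko--Cantelli theorem. The missing ingredient is Caffarelli's regularity theory \cite{Caf91,Caf92}, in the form given in \cite{ADM,CEF}. Suppose that the density of $\rP$ is bounded away from zero and infinity on every ball, and that $\rQ$ is, say, uniform on a convex body. Then $\psi$ is differentiable at every point and $\bF$ is locally H\"older continuous. The Euclidean Glivenko--Cantelli theorems for transport ranks rest on this result and its variants \cite{Fig18,HBCM,GS}.

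\subsection{Regularity of transport maps in Hilbert spaces}

Gonz\'alez-Sanz, Hallin, and Sen \cite{GHS} extended McCann's theorem to a separable Hilbert space $\HH$, with a view to ranks for functional data. They also proved that transport maps are stable, uniformly over compact sets inside the interior of the set where $\psi$ is differentiable. In remark~(e) of their Section~3.1, they ask for a Glivenko--Cantelli theorem over all of $\HH$, and they identify the lack of an infinite-dimensional Caffarelli theory as the obstacle. This leads to the question: \emph{``Does Caffarelli's theorem hold in a Hilbert space?''}

The answer depends on the sets over which the density is controlled. Fix a continuous seminorm $\sn{\cdot}$ with dual ball $L$ and a nondegenerate Gaussian measure $\gamma$. Consider the measures $\rP=f\gamma$ such that $f$ and $1/f$ are bounded on each ball $\{\sn{x}\le R\}$. For log-concave $\rQ$, Theorem~\ref{thm:main} shows that all these measures have everywhere differentiable potentials if and only if, for some $\varepsilon>0$ and every closed convex set $C$,
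\begin{equation}\label{E}\tag{E}
\rQ(C)\ge 1-\varepsilon\quad\Longrightarrow\quad \rQ\big(\{u:\ u+\varepsilon L\subseteq C\}\big)\ge\varepsilon .
\end{equation}
Here are four cases.
\begin{itemize}
\item In $\R^d$, \eqref{E} always holds, and we recover the classical continuity theorem.
\item For the zero seminorm, which corresponds to global bounds, \eqref{E} always holds.
\item If $\rQ$ is uniform on the Hilbert cube $\prod_j[-\lambda_j,\lambda_j]$, in an orthonormal basis $\{e_j\}$, then \eqref{E} holds if and only if $\sum_j\sn{e_j}/\lambda_j<\infty$.
\item For the norm of an infinite-dimensional $\HH$, \eqref{E} always fails. The literal extension of Caffarelli's theorem is therefore false, even for $C^\infty$ densities. This negative result does not require log-concavity, and applies to both the cubic and the spherical references proposed in \cite{GHS}.
\end{itemize}
The positive result does not need a dominating Gaussian measure. It requires only that $\rP$ be comparable with its own translates in sufficiently many directions (Definition~\ref{def:tame}).

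Earlier dimension-free pointwise estimates descend from Caffarelli's contraction theorem \cite{Caf00}. They include the moduli of continuity of Gozlan and Sylvestre \cite{GoSy}, and the Lipschitz bounds of Gw\'o\'zd\'z for compactly supported log-concave targets \cite{Gw1} and for log-Lipschitz perturbations \cite{Gw2}. These bounds bear on our question when $\rP$ is Gaussian or a suitably regular perturbation of a Gaussian law. They require global convexity or continuity properties of the log-densities, whereas the densities here are merely measurable and are controlled only on balls. On Wiener space, Feyel and \"Ust\"unel \cite{FU} and Bogachev and Kolesnikov \cite{BK} obtained Sobolev regularity for the Cameron--Martin cost, which is an almost-everywhere property. We know of no earlier necessary and sufficient condition for regularity at every point.

Let us describe the difficulties. Caffarelli's proof normalizes bounded sections of $\psi$ and compares their volumes. In infinite dimension there is no volume, and when $\supp\rQ$ is compact no section is bounded. We use instead the three-point maximum principle introduced by Hung, Liu, and Trudinger \cite{HLT} for second derivative estimates with Dini data. That principle has its roots in two-point arguments such as \cite{AC}. The usual Pogorelov cutoff by a section would bring back the dimension. We therefore cut off with the difference between $\psi$ and a \emph{second transport potential}, whose target is an eroded sublevel set of the conjugate $\psi^*$. Condition \eqref{E} guarantees that this target has enough mass.

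If \eqref{E} fails, there are convex functions which are almost constant under $\rQ$ although all their slopes are large. Mass placed at those slopes is far from the origin, yet it acts on the transport problem like an atom at the origin. Repeating this construction creates a corner of $\psi$.

\subsection{Uniform consistency of empirical ranks}

Let $\supp\rQ$ be compact, and let $\psi_n$ be an empirical potential computed from $n$ observations. Theorem~\ref{thm:GC} shows that \eqref{E} is also the exact condition for
\[
\sup_{x\in B}\ \sup_{u\in\partial\psi_n(x)}\|u-\bF(x)\|\longrightarrow0\qquad\text{a.s.}
\]
to hold for every bounded set $B$ and every $\rP$ in the class above. No moments are needed. Under global bounds and a tail condition, one can take $B=\HH$. This gives a Glivenko--Cantelli theorem of the kind asked for in \cite{GHS}.

The closest results are Theorem~3.1 of \cite{GHS} and the recent work of del Barrio, Gonz\'alez-Sanz, and Inouzhe Valdes \cite{BGI}. The latter proves mean-square consistency of empirical ranks, and obtains rates when the projected maps are assumed to be Lipschitz and strongly monotone. Here the regularity of the map is deduced from assumptions on $\rP$, and the convergence is uniform over non-compact sets.

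\subsection{Statistical applications: distribution functions of random curves}

Take for $\rQ$ the uniform law on the Hilbert cube with $\lambda_j=2^{-j}$. Let $\rP$ be the law of a nondegenerate Gaussian process, of a bounded perturbation of it, of a bounded signal observed in such Gaussian noise, or of a one-dimensional diffusion with unit noise and $C^1_b$ drift. Then $\bF$ is defined at \emph{every} curve $x\in\HH$ and is uniformly continuous. It satisfies $\bF(X)\sim\rQ$ for $X\sim \rP$, and its empirical version converges to it almost surely, uniformly over all curves (Corollary~\ref{cor:cube}). The basis of the cube need not be related to the covariance of the data.

\section{Regularity and irregularity of monotone measure-preserving maps}

\subsection{Preliminaries: definitions and notation}

\subsubsection{Potentials}

Throughout, $\HH$ is a real separable Hilbert space, $\mathcal B(u,r)$ is a closed ball, and $\rQ$ is a Borel probability measure with bounded support. Let $K$ be the closed convex hull of $\supp\rQ$, and put $\rho:=1+\sup_{u\in K}\|u\|$. We write $\Pi(\rP,\rQ)$ for the set of couplings, and $\partial\psi$ and $\psi^*$ for the subdifferential and the conjugate of a convex function $\psi$. Second differences are denoted by
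\[
\Delta_h\psi(x):=\psi(x+h)+\psi(x-h)-2\psi(x).
\]
Differentiability is meant in the sense of Gateaux. A continuous convex function is differentiable at $x$ exactly when $\partial\psi(x)$ is a singleton. This is the case almost everywhere for any nondegenerate Gaussian measure; see \cite{Zaj} and \cite[Section~2.1.2]{GHS}.

A \emph{potential} for $(\rP,\rQ)$ is a Lipschitz convex function $\psi:\HH\to\R$, with $\psi(0)=0$, such that $\supp\pi\subseteq\partial\psi$ for some $\pi\in\Pi(\rP,\rQ)$. If $\rP$ has a first moment, Fenchel's inequality shows that the couplings supported in $\partial\psi$ are exactly the maximizers of $\int\ip xu\,d\pi$. We call them \emph{optimal}.

The next lemma is a convenient version of facts from \cite{GHS}, in particular of their Lemma~3.3. The truncation in its proof is in the spirit of \cite{ST}.

\begin{Lemma}\label{lem:pot}
\begin{enumerate}[(i)]
\item For every $\rP$ there is a potential with $\partial\psi(\HH)\subseteq K$.
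\item If $\supp\rP=\HH$, the potential is unique.
\item Let $\supp\rP=\HH$, and let $\rP_n\to\rP$ and $\rQ_n\to\rQ$ weakly. If $\psi_n$ are potentials for $(\rP_n,\rQ_n)$ with a common Lipschitz constant, then $\psi_n\to\psi$ pointwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $\rP_n,\rQ_n,\psi_n$ as in (iii), with associated couplings $\pi_n$, but allow any $\rP$. By separability and tightness, every subsequence has a further subsequence along which $\psi_n\to\psi$ pointwise and $\pi_n\to\pi\in\Pi(\rP,\rQ)$ weakly. Each point of $\supp\pi$ is a norm limit of points of $\supp\pi_n$. Hence $\supp\pi\subseteq\partial\psi$, and $\psi$ is a potential. Thus (ii) implies (iii).

For (i), take $\rP_n,\rQ_n$ finitely supported, with $\supp\rQ_n\subseteq K$. Linear programming duality gives potentials that are maxima of affine functions with slopes in $K$. The inequality $\psi_n(x)-\psi_n(y)\le\sup_{u\in K}\ip u{x-y}$ passes to the limit, and yields $\partial\psi(\HH)\subseteq K$.

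For (ii), let $\psi_1,\psi_2$ be potentials with couplings $\pi_1,\pi_2$. Put $a:=\psi_1-\psi_2$ and $b:=\psi_2^*-\psi_1^*$; the latter is finite $\rQ$-a.e. By Fenchel's inequality, $a(x)\le b(u)$ holds $\pi_1$-a.s., and $a(x)\ge b(u)$ holds $\pi_2$-a.s. So $\int\arctan a\,d\rP=\int\arctan b\,d\rQ$, and both inequalities are a.s.\ equalities. It follows that $\pi_1$ is supported in $\partial\psi_1\cap\partial\psi_2$. The two functions therefore have a common subgradient on a dense set.

Given $x$ and $m$, choose points $x_i$ of that set, with common subgradients $u_i$, arbitrarily close to $ix/m$ for $0\le i\le m$. For $k=1,2$,
\[
\sum_{i<m}\ip{u_i}{x_{i+1}-x_i}\le\psi_k(x_m)-\psi_k(x_0)\le\sum_{i<m}\ip{u_{i+1}}{x_{i+1}-x_i}.
\]
Up to an arbitrarily small error, the outer sums differ by $\ip{u_m-u_0}x/m=O(1/m)$. Hence $\psi_1(x)=\psi_2(x)$.
\end{proof}

\subsubsection{Classes of sources and references}

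Fix a continuous seminorm $\sn\cdot$ on $\HH$, and put
\[
D_R:=\{x:\sn x\le R\},\qquad L:=\{v:\ \ip vx\le\sn x\ \text{ for all }x\}.
\]
The set $L$ is bounded, closed, convex, and symmetric, and $\sn x=\max_{v\in L}\ip vx$. For a closed convex set $C$, the \emph{erosion} $C\ominus\varepsilon L:=\{u:u+\varepsilon L\subseteq C\}$ is closed and convex. We call \eqref{E} the \emph{erosion condition}.

Recall from \cite{Borell} that a finite measure $\rG$ is log-concave if $\rG((1-s)A+sB)\ge\rG(A)^{1-s}\rG(B)^s$ for all compact $A,B$ and $s\in(0,1)$. Its support is convex, and its finite-dimensional projections are log-concave.

\begin{Definition}
The measure $\rQ$ is \emph{essentially log-concave} if $\rG\le\rQ\le\Lambda_\rQ\rG$ for some log-concave measure $\rG$ and some finite $\Lambda_\rQ\ge1$.
\end{Definition}

Our main example is the \emph{cube measure}. This is the law of $\sum_j\lambda_jU_je_j$, where $\{e_j\}$ is an orthonormal basis, $\lambda_j>0$, $\sum_j\lambda_j^2<\infty$, and the $U_j$ are independent and uniform on $[-1,1]$. It is log-concave, has compact support, and vanishes on closed hyperplanes.

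\begin{Definition}\label{def:tame}
The measure $\rP$ is \emph{tame along} $h\in\HH\setminus\{0\}$ if, for every $R>0$, there is a finite $\Lambda_R\ge1$ such that
\begin{equation}\label{tame}
\rP(A+srh)\le\Lambda_R\,\rP(A)^{1-s}\,\rP(A+rh)^s
\end{equation}
for all Borel sets $A\subseteq D_R$ and all $r,s\in(0,1)$. It is \emph{tame} if $\supp\rP=\HH$ and it is tame along every $h$ in some set with dense linear span. It is \emph{uniformly tame} if it is tame for the zero seminorm, for which $D_R=\HH$.
\end{Definition}

Let $\gamma$ be a nondegenerate Gaussian measure. The Cameron--Martin formula and H\"older's inequality give \eqref{tame} for $\gamma$, for all $A$, with constant $\exp(\|h\|_\gamma^2/8)$. Here $h$ is any element of the Cameron--Martin space, which is dense, and $\|h\|_\gamma$ is its norm in that space. By H\"older's inequality again, \eqref{tame} is preserved by sums and mixtures with common constants. This gives the following examples.
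\begin{itemize}
\item[(a)] The law of $S+G$, with $G\sim\gamma$ and $S$ any independent random element, is uniformly tame.
\item[(b)] If $\rP_0$ is tame and $f,1/f$ are bounded on every $D_R$, then the probability measure $f\rP_0$ is tame. In particular, bounded perturbations of uniformly tame laws are uniformly tame.
\item[(c)] The measure $f\gamma$ is uniformly tame if, for each Cameron--Martin vector $h$, the increment $\log f(x+rh)-\log f(x)$ is bounded over $r\in[0,1]$ and $x$ in a linear subspace of full $\gamma$-measure. An example is the law on $L^2[0,1]$ of the solution of $dX_t=b(X_t)\,dt+dW_t$, $X_0=0$, with $b\in C^1_b(\R)$. Its density with respect to Wiener measure is
$f(x)=\exp\{\int_0^{x_1}b-\frac12\int_0^1(b^2+b')(x_t)\,dt\}$.
\end{itemize}

\subsection{When does Caffarelli's theorem hold?}

\subsubsection{Main results}

\begin{Theorem}\label{thm:main}
Let $\rQ$ be boundedly supported and essentially log-concave, and assume that it vanishes on closed hyperplanes. Let $\sn\cdot$ be a continuous seminorm and $\gamma$ a nondegenerate Gaussian measure. The following are equivalent:
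\begin{enumerate}[(i)]
\item the erosion condition \eqref{E} holds;
\item for every tame $\rP$, the potential is differentiable at every point of $\HH$;
\item the potential is differentiable at every point for every $\rP=f\gamma$ such that $f\in C^\infty(\HH)$ and $f,1/f$ are bounded on each $D_R$.
\end{enumerate}
\end{Theorem}

The two nontrivial implications hold in more precise forms.

\begin{Theorem}[Regularity]\label{thm:reg}
Let $\rQ$ be boundedly supported and essentially log-concave, and assume \eqref{E}. Let $\supp\rP=\HH$, and let $\psi$ be the potential for $(\rP,\rQ)$.
\begin{enumerate}[(i)]
\item If $\rP$ is tame along $h$, then for every $S>0$ there are $\alpha\in(0,1)$ and $C<\infty$ such that
\[
\Delta_{th}\psi(x)\le Ct^{1+\alpha}\qquad\text{for }\|x\|\le S,\ t>0.
\]
\item If \eqref{tame} holds for all Borel $A\subseteq\HH$ with one constant $\Lambda$, then
\[
\Delta_{th}\psi(x)\le2\rho\|h\|\,t\,(2t)^\alpha\qquad\text{for all }x\in\HH,\ t>0,\qquad\text{with }\alpha=(\Lambda\Lambda_\rQ)^{-1/2}.
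\]
\item If $\rP$ is tame, then $\bF:=\nabla\psi$ exists everywhere, pushes $\rP$ forward to $\rQ$, and is norm-to-weak continuous. If moreover $K$ is compact, then $\bF$ is uniformly norm continuous on bounded sets, and on all of $\HH$ when $\rP$ is uniformly tame.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Irregularity]\label{thm:irr}
Let $\dim\HH\ge2$. Let $\rQ$ be any boundedly supported probability measure that vanishes on closed hyperplanes, and assume that \eqref{E} fails. For every nondegenerate Gaussian measure $\gamma$, there is a $C^\infty$ probability density $f\ge1/2$, bounded on every $D_R$, such that the potential $\psi$ for $(f\gamma,\rQ)$ is not differentiable at $0$. Moreover, no version of $\nabla\psi$ is norm-to-weak continuous at $0$.
\end{Theorem}

The erosion condition is easy to decide in the cases of interest.

\begin{Proposition}\label{prop:E}
\begin{enumerate}[(i)]
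\item For the zero seminorm, \eqref{E} holds for every $\rQ$.
\item If $\dim\HH<\infty$ and $\rQ$ is as in Theorem~\ref{thm:main}, then \eqref{E} holds for every seminorm.
\item For the cube measure, \eqref{E} holds if and only if $\sum_j\sn{e_j}/\lambda_j<\infty$.
\item If $\dim\HH=\infty$ and $\sn\cdot=\|\cdot\|$, then \eqref{E} fails for every $\rQ$.
\end{enumerate}
\end{Proposition}

\begin{proof}
In (i), $L=\{0\}$ and $\varepsilon=1/2$ works. For (iv), let $\{e_k\}$ be orthonormal and $C_k:=\{u:|\ip{e_k}u|\le\varepsilon/2\}$. Then $\rQ(C_k)\to1$, whereas $C_k\ominus\varepsilon L$ is empty.

For (ii) and (iii), we first show that \eqref{E} holds if there are $\varepsilon_0>0$ and a nonzero measure $\nu$ such that
\begin{equation}\label{lattice}
\nu(A)\le\rQ(A+v)\qquad\text{for all Borel $A$ and all }v\in\varepsilon_0L.
\end{equation}
Write a closed convex set as a countable intersection $C=\bigcap_iC_i$ of half-spaces $C_i=\{\ip{x_i}\cdot\le c_i\}$. Choose $v_i\in\varepsilon_0L$ with $\ip{x_i}{v_i}=\varepsilon_0\sn{x_i}$. The sets
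\[
A_i:=\{u:\ u+\varepsilon_0L\subseteq C_j\text{ for all }j<i,\quad u+v_i\notin C_i\}
\]
cover the complement of $C\ominus\varepsilon_0L$. Their translates $A_i+v_i$ are pairwise disjoint and lie outside $C$. Since $\nu\le\rQ$,
\[
\rQ(C\ominus\varepsilon_0L)\ge\nu(\HH)-\sum_i\rQ(A_i+v_i)\ge\nu(\HH)-\rQ(\HH\setminus C).
\]
Thus \eqref{E} holds with $\varepsilon=\min\{\varepsilon_0,\nu(\HH)/2\}$.

In (ii), $\rQ$ has a density that is bounded below on some ball \cite{Borell}, and \eqref{lattice} follows. In (iii), note that $\max_{v\in L}|\ip v{e_j}|=\sn{e_j}$. Hence $K\ominus\varepsilon L$ is the cube with half-sides $\lambda_j-\varepsilon\sn{e_j}$, and its probability is
$\prod_j(1-\varepsilon\sn{e_j}/\lambda_j)_+$.
If the series diverges, this product vanishes for every $\varepsilon>0$, and \eqref{E} fails with $C=K$. If it converges, the product is positive for a small $\varepsilon_0$, and the restriction of $\rQ$ to $K\ominus\varepsilon_0L$ satisfies \eqref{lattice}.
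\end{proof}

The proofs of the three theorems are given in Section~\ref{sec:proofs}. They use the following lemmas, the first two for regularity and the last two for irregularity.

\subsubsection{Four lemmas}

We start with an interior estimate whose constants do not involve the dimension. The test function is a variant of the one in \cite{HLT}, as is the variation in which the middle point slides along the chord. The length of the chord is made proportional to a cutoff built from a second potential.

\begin{Lemma}\label{lem:three}
Let $\psi,\varphi\in C^2(\R^d)$ have positive definite Hessians, and let $g:\R^d\to(0,\infty)$ be log-concave. Let $h\in\R^d$ and $w>0$ satisfy $|\partial_h\psi|,|\partial_h\varphi|\le w/2$. Put $f:=g(\nabla\psi)\det D^2\psi$, and assume that
\[
g(\nabla\varphi)\det D^2\varphi\ge e^{-\beta}f\qquad\text{for some }\beta\ge0 .
\]
Let $\eta:=\delta(\varphi-\psi)+\mathrm{const}$, with $\delta>0$. Assume that $\eta\le1$, that $\Omega:=\{\eta>0\}$ is bounded, and that
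\begin{equation}\label{f3}
f(x)\le\Lambda\, f(x-srh)^{1-s}f(x+(1-s)rh)^s\qquad\text{for }x\in\Omega,\ r,s\in(0,1).
\end{equation}
If $\alpha\in(0,1)$ satisfies
\begin{equation}\label{small}
\alpha^{-1}-\delta w>\sqrt\Lambda\,e^{\delta w\beta/2},
\end{equation}
then $\Delta_{th}\psi(x)\le wt\,(2t/\eta(x))^\alpha$ for all $x\in\Omega$ and $t>0$.
\end{Lemma}

\begin{proof}
For $(x,r,s)\in\overline\Omega\times[0,1]^2$, put
\[
\ell:=r\eta(x),\qquad y_-:=x-s\ell h,\qquad y_+:=x+(1-s)\ell h,\qquad c:=wr^\alpha,
\]
\[
\Phi(x,r,s):=(1-s)\psi(y_-)+s\psi(y_+)-\psi(x)-s(1-s)c\,\ell .
\]
It suffices to prove that $\Phi\le0$. Indeed, $s=1/2$ and $r=2t/\eta(x)$ then give the claim for $2t\le\eta(x)$. For larger $t$, the claim follows from $\Delta_{th}\psi\le wt$.

The function $\Phi$ vanishes if $x\in\partial\Omega$, if $r=0$, or if $s\in\{0,1\}$. If $r=1$, the bound $|\partial_h\psi|\le w/2$ gives $\Phi\le0$. So if $\Phi$ takes a positive value, it has an interior maximum. We work at such a point and derive a contradiction.

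\emph{First variation.} Let $p:=\nabla\psi(y_+)-\nabla\psi(y_-)$. The equation $\partial_r\Phi=0$ reads
\begin{equation}\label{first1}
\ip ph=(1+\alpha)c .
\end{equation}
Since $\nabla\ell=r\delta(\nabla\varphi-\nabla\psi)$, the equation $\nabla_x\Phi=0$ becomes
\begin{equation}\label{first2}
(1+\omega)\nabla\psi(x)=(1-s)\nabla\psi(y_-)+s\nabla\psi(y_+)+\omega\nabla\varphi(x),
\end{equation}
where $\omega:=s(1-s)\alpha c\,r\delta\in(0,\delta w]$.

\emph{Second variation.} Keep $r$ fixed, and move $(x,s)$ along a line with velocity $(\zeta,\sigma)\in\R^d\times\R$. Primes denote derivatives along that line, so that $\ell'=\ip{\nabla\ell}\zeta$ and $\ell''=D^2\ell[\zeta,\zeta]$. We have
\begin{align*}
y_-'&=\zeta-(\sigma\ell+s\ell')h,& y_-''&=-(2\sigma\ell'+s\ell'')h,\\
y_+'&=\zeta+(-\sigma\ell+(1-s)\ell')h,& y_+''&=(-2\sigma\ell'+(1-s)\ell'')h.
\end{align*}
Put $J:=(s(1-s)\ell)''=-2\sigma^2\ell+2(1-2s)\sigma\ell'+s(1-s)\ell''$. The terms of $\Phi''$ that contain first derivatives of $\psi$ at $y_\pm$ add up to
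\[
2\sigma\big(\ip{\nabla\psi(y_+)}{y_+'}-\ip{\nabla\psi(y_-)}{y_-'}\big)+(1-s)\ip{\nabla\psi(y_-)}{y_-''}+s\ip{\nabla\psi(y_+)}{y_+''}
=2\sigma\ip p\zeta+\ip ph J .
\]
The last term of $\Phi$ contributes $-cJ$. Using \eqref{first1} and the definition of $\omega$, we obtain
\begin{align*}
0\ge\Phi''={}&(1-s)D^2\psi(y_-)[y_-',y_-']+sD^2\psi(y_+)[y_+',y_+']+\omega D^2\varphi(x)[\zeta,\zeta]\\
&-(1+\omega)D^2\psi(x)[\zeta,\zeta]+2\sigma\big\{\ip p\zeta+\alpha c\big((1-2s)\ell'-\sigma\ell\big)\big\}.
\end{align*}
Choose $\sigma$ as the linear function of $\zeta$ that makes the braces vanish, namely
$\sigma\ell=\ip p\zeta/(\alpha c)+(1-2s)\ell'$.
Then $y_\pm'=S_\pm\zeta$, where
\[
S_-\zeta=\zeta-\Big\langle\frac p{\alpha c}+(1-s)\nabla\ell,\zeta\Big\rangle h,\qquad
S_+\zeta=\zeta-\Big\langle\frac p{\alpha c}-s\nabla\ell,\zeta\Big\rangle h .
\]
This gives the matrix inequality
\begin{equation}\label{second}
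(1+\omega)D^2\psi(x)\succeq(1-s)S_-^{\top}D^2\psi(y_-)S_-+sS_+^{\top}D^2\psi(y_+)S_++\omega D^2\varphi(x).
\end{equation}
The maps $S_\pm$ are rank-one perturbations of the identity. By \eqref{first1},
\[
\det S_-=-\alpha^{-1}-(1-s)\partial_h\ell,\qquad\det S_+=-\alpha^{-1}+s\,\partial_h\ell .
\]
Since $|\partial_h\ell|\le\delta w$, we have $|\det S_\pm|\ge\alpha^{-1}-\delta w$.

\emph{Conclusion.} After division by $1+\omega$, the right-hand sides of \eqref{first2} and \eqref{second} are convex combinations with the same weights. The concavity of $\log g$ and of $\log\det$ yields
\[
(1+\omega)\log f(x)\ge(1-s)\log f(y_-)+s\log f(y_+)+2\log(\alpha^{-1}-\delta w)+\omega(\log f(x)-\beta).
\]
By \eqref{f3}, applied with $\ell\in(0,1)$ in place of $r$, we get $\log\Lambda\ge2\log(\alpha^{-1}-\delta w)-\delta w\beta$. This contradicts \eqref{small}.
\end{proof}

Finite-dimensional projections of a tame measure need not inherit \eqref{tame} on balls, because mass outside $D_R$ may be projected into $D_R$. The next lemma provides approximations that do.

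\begin{Lemma}\label{lem:approx}
Let $\rP$ be tame along $h$, let $R>0$, and put $R_1:=R+\sn h+2$. Let $\Lambda>\Lambda_{3R_1}$. There are increasing finite-dimensional subspaces $E_N\ni h$ with dense union, and smooth positive probability densities $p_N$ on $E_N$, with the following properties. The measures $\rP_N$ with densities $p_N$ converge weakly to $\rP$ in $\HH$, and for large $N$,
\begin{equation}\label{pN}
p_N(y+srh)\le\Lambda\,p_N(y)^{1-s}p_N(y+rh)^s\qquad\text{for }y\in E_N\cap D_R,\ r,s\in(0,1).
\end{equation}
\end{Lemma}

\begin{proof}
Choose $v\in L$ with $\ip vh=\sn h$. Take any increasing sequence $E_N$ with dense union and $h,v\in E_N$, and let $\Pi_N$ be the orthogonal projections. Let $k_N$ be a smooth probability density on $E_N$ supported in $\{\|z\|\le1/N,\ \sn z\le1\}$. Consider the tube and the slab
\[
\mathcal T:=\{x:\ \min_{t\in\R}\sn{x+th}\le R_1\},\qquad\mathcal S:=\{x:\ |\ip vx|\le R_1\}.
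\]
If $x\in\mathcal S$ and $\sn{x+th}\le R_1$, then $|t|\,\sn h=|\ip v{x+th}-\ip vx|\le2R_1$. Hence $\mathcal T\cap\mathcal S\subseteq D_{3R_1}$.

The tube is invariant under translations along $h$. So $\rP':=\rP|_{\mathcal T}$ satisfies \eqref{tame}, with constant $\Lambda_{3R_1}$, for all $A\subseteq\mathcal S$. Since $h,v\in E_N$, the same is true of $\Pi_N\#\rP'$ for $A\subseteq\mathcal S\cap E_N$. Now $D_{R+2}\subseteq\mathcal S$. By H\"older's inequality, $(\Pi_N\#\rP')*k_N$ therefore satisfies \eqref{tame} for $A\subseteq D_{R+1}\cap E_N$. Shrinking $A$ to a point shows that its density $p_N'$ satisfies \eqref{pN}.

The remainder $\rP'':=\rP-\rP'$ is concentrated on the open set $\{\sn x>R_1\}$. Restrict $\Pi_N\#\rP''$ to that set and convolve it with $k_N$. Since $\Pi_Nx\to x$ for each $x$, the resulting measures converge weakly to $\rP''$. Their densities $p''_N$ vanish on $D_{R+\sn h}$, and so satisfy \eqref{pN} trivially.

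Finally, the centered Gaussian density $p_N'''$ on $E_N$ with covariance $N^2\|h\|^2\,\mathrm{Id}$ satisfies \eqref{pN} with constant $e^{1/(8N^2)}$. Take $p_N$ proportional to $p_N'+p_N''+N^{-1}p_N'''$, and apply H\"older's inequality.
\end{proof}

We now turn to the consequences of a failure of \eqref{E}.

\begin{Lemma}\label{lem:flat}
Assume that \eqref{E} fails. For all $R>0$ and $\delta\in(0,1)$, there is a finite maximum $\chi=\max_i\{\ip{x_i}\cdot-c_i\}$ such that $\sn{x_i}=R$ for all $i$ and $\rQ(|\chi|>\delta)\le\delta$.
\end{Lemma}

\begin{proof}
Let $\theta:=\delta/(2+R)$. There is a closed convex set $C$ with $\rQ(C)\ge1-\theta$ and $\rQ(C\ominus\theta L)<\theta$. Write $C=\bigcap_i\{\ip{x_i}\cdot\le c_i\}$ as a countable intersection, normalized so that $\sn{x_i}\in\{0,R\}$. Then
$C\ominus\theta L=\bigcap_i\{\ip{x_i}\cdot\le c_i-\theta\sn{x_i}\}$.
Every $u\in C\setminus(C\ominus\theta L)$ thus satisfies $\ip{x_i}u-c_i>-\theta R$ for some $i$ with $\sn{x_i}=R$. These points form a set of probability greater than $1-2\theta$. The maximum over a sufficiently large finite set of such indices therefore lies in $(-\theta R,0]$ with probability greater than $1-2\theta$.
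\end{proof}

For the last lemma, assume the hypotheses of Theorem~\ref{thm:irr}. Let $\mu\ge\gamma/2$ have a bounded density with respect to $\gamma$, and suppose that $m:=1-\mu(\HH)>0$. The probability measure $\mu+m\delta_0$ has full support and a first moment. Its potential $\psi$ is differentiable $\mu$-a.e. Its optimal coupling with $\rQ$ is therefore unique, and equals
\[
(\mathrm{Id},\nabla\psi)\#\mu+\delta_0\otimes\kappa[\mu],\qquad\kappa[\mu]:=\rQ-\nabla\psi\#\mu .
\]
In particular, $\supp\kappa[\mu]\subseteq\partial\psi(0)$. We show that a third of the atom can be moved arbitrarily far away while $\partial\psi(0)$ stays wide.

\begin{Lemma}\label{lem:move}
Suppose that $\kappa[\mu]$ gives positive mass to each of two disjoint open sets $O_-$ and $O_+$. For every $R>0$ there is a bounded $C^\infty$ function $g\ge0$, vanishing on $D_R$, such that $\int g\,d\gamma=m/3$ and $\kappa[\mu+g\gamma]$ gives positive mass to both $O_-$ and $O_+$.
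\end{Lemma}

\begin{proof}
\emph{Step 1: the part to be removed.} Write $\kappa=\kappa[\mu]$, and choose $u_\pm\in O_\pm\cap\supp\kappa$. Let $z\ne0$ be orthogonal to $u_+-u_-$. Since $\kappa\le\rQ$ vanishes on hyperplanes, we may choose the sign of $z$ so that $\kappa(\ip z\cdot>\ip z{u_\pm})\ge m/2$. There is then $c>\ip z{u_\pm}$ such that the restriction $\kappa^1$ of $\kappa$ to $\{\ip z\cdot>c\}$ has mass $m/3$. The measure $\kappa^0:=\kappa-\kappa^1$ gives positive mass to $O_-$ and $O_+$.

Let $(X,U)$ be the optimal coupling of $\mu+m\delta_0$ and $\rQ$. Split the event $\{X=0\}$ into
\[
A_1:=\{X=0,\ \ip zU>c\}\qquad\text{and}\qquad A_0:=\{X=0,\ \ip zU\le c\}.
\]
By the law of a variable \emph{on} an event we mean the corresponding unnormalized law. Thus $U$ has law $\kappa^i$ on $A_i$. The probability space will be enlarged as needed.

\emph{Step 2: the new source.} Let $t\in(0,1)$ and $\delta\in(0,m/3)$. Take $\chi$ from Lemma~\ref{lem:flat}, with slopes of seminorm $R+\sn z+2$. Let $x(u)$ be the slope of the first affine function that attains $\chi(u)$.

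There is a measure $\tilde\kappa\le\rQ$ of mass $m/3$ that equals $\rQ$ on $\{\chi>\delta\}$, vanishes on $\{\chi<-\delta\}$, and satisfies $|\tilde\kappa-\kappa^1|(\HH)\le2\delta$. To obtain it, modify $\kappa^1$ on $\{|\chi|>\delta\}$ as prescribed, and correct the total mass on the complement. Use a maximal coupling on $A_1$ and another one on its complement. This gives $\tilde U\sim\rQ$, with law $\tilde\kappa$ on $A_1$, such that $\mathbb P(\tilde U\ne U)\le2\delta$. Define
\[
Y:=X+\mathbf 1_{A_1}\big(tz+x(\tilde U)+\xi\big).
\]
Here $\xi$ is a random perturbation with $\|\xi\|\le\delta$ and $\sn\xi\le1$. We choose it so that, given $A_1$ and $x(\tilde U)=x_i$, the law of $Y$ has a $\gamma$-density which is a smooth bump function of $\|\cdot-tz-x_i\|^2$. This is possible because $\gamma$ has full support. The law of $Y$ is then $\mu+g\gamma+\frac23m\delta_0$, where $g$ is smooth and bounded, vanishes on $D_R$, and has integral $m/3$.

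Let $V\sim\rQ$ be optimally coupled with $Y$. Since $\{Y=0\}=A_0$ almost surely, the law of $V$ on $A_0$ is $\kappa[\mu+g\gamma]$.

\emph{Step 3: comparison of the two couplings.} Let $\kappa'\le\rQ$ be the law of $V$ on $A_1$. The signed measure $\kappa'-\tilde\kappa$ is nonpositive on $\{\chi>\delta\}$ and nonnegative on $\{\chi<-\delta\}$. By the convexity of $\chi$,
\[
\E\big[\mathbf 1_{A_1}\ip{x(\tilde U)}{V-\tilde U}\big]\le\int\chi\,d(\kappa'-\tilde\kappa)\le\delta .
\]
The optimality of $(Y,V)$ now gives
\[
0\le\E\ip Y{V-\tilde U}\le\E\ip X{V-\tilde U}+t\,\E\big[\mathbf 1_{A_1}\ip z{V-\tilde U}\big]+\delta+2\rho\delta .
\]
Replacing $\tilde U$ by $U$ on the right costs at most $2\rho\,\E[(\|X\|+\|z\|)\mathbf 1_{\tilde U\ne U}]$, which tends to zero with $\delta$. We can therefore choose $\delta=\delta(t)$ so that the corresponding variable $V=V_t$ satisfies
\[
\E\ip X{U-V_t}+t\,\E\big[\mathbf 1_{A_1}\ip z{U-V_t}\big]\le t^2 .
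\]
The first term is nonnegative, because $(X,U)$ is optimal. Hence
\begin{equation}\label{twoineq}
\E\ip X{U-V_t}=O(t)\qquad\text{and}\qquad\E\big[\mathbf 1_{A_1}\ip z{V_t}\big]\ge\int\ip zu\,d\kappa^1(u)-t .
\end{equation}

\emph{Step 4: the limit $t\to0$.} Neither the law of $(X,\mathbf 1_{A_0},\mathbf 1_{A_1})$ nor that of $V_t$ depends on $t$. So $(X,\mathbf 1_{A_0},\mathbf 1_{A_1},V_t)$ converges in law along some sequence $t\to0$, to a limit that we denote by $(X,\mathbf 1_{A_0},\mathbf 1_{A_1},V_0)$. The expectations in \eqref{twoineq} converge, since $\|V_t\|\le\rho$ and $\E\|X\|<\infty$.

By the first relation in \eqref{twoineq}, $(X,V_0)$ is optimal. By uniqueness, $V_0$ has law $\kappa$ on $A_0\cup A_1$. Among the measures dominated by $\kappa$ with mass $m/3$, the only maximizer of the integral of $\ip z\cdot$ is $\kappa^1$. The second relation in \eqref{twoineq} thus shows that $V_0$ has law $\kappa^1$ on $A_1$, and hence law $\kappa^0$ on $A_0$. By the Portmanteau theorem, for some small $t$ the law of $V_t$ on $A_0$ gives positive mass to both $O_-$ and $O_+$.
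\end{proof}

\subsubsection{Proofs of Theorems~\ref{thm:main}--\ref{thm:irr}}\label{sec:proofs}

We use the following finite-dimensional result \cite[Theorem~1]{CEF}. Let $p$ be a smooth positive probability density on $\R^d$. Let $q$ be a smooth probability density on a bounded open convex set $W$, bounded away from zero and infinity. Then the potential $\psi$ from $p$ to $q$ is smooth, and $\nabla\psi$ is a diffeomorphism of $\R^d$ onto $W$. In particular, $D^2\psi$ is positive definite and $q(\nabla\psi)\det D^2\psi=p$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\emph{Step 1: constants.} Take $\varepsilon\in(0,1)$ from \eqref{E}, and choose $M>0$ such that $\rP(2\rho\|x\|\ge M)<\varepsilon/2$. Fix $S>0$ and $T\ge2(M+2\rho S)$, and put
\[
R:=T/\varepsilon+\sn h,\qquad w:=2\rho\|h\|,\qquad\beta:=\log(3\Lambda_\rQ/\varepsilon).
\]
Apply Lemma~\ref{lem:approx} with this $R$. Denote the constant in \eqref{pN} by $\Lambda'$, and the orthogonal projection onto $E_N$ by $\Pi_N$. Choose $\alpha<(\Lambda'\Lambda_\rQ)^{-1/2}$, and then $\delta\in(0,1/T]$ so small that \eqref{small} holds with $\Lambda=\Lambda'\Lambda_\rQ$. None of these constants depends on $N$.

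\emph{Step 2: the approximate potentials.} Let $\xi_N$ be a centered nondegenerate Gaussian vector in $E_N$, with $\E\|\xi_N\|^2\to0$. Convolve $\Pi_N\#\rQ$ and $\Pi_N\#\rG$ with its law, and call the resulting densities $q_N$ and $g_N$. They are smooth and positive, $g_N$ is log-concave, and $g_N\le q_N\le\Lambda_\rQ g_N$. Let $B_N$ be the open ball of radius $\rho$ about the origin in $E_N$. Then $a_N:=\int_{B_N}q_N\to1$.

Let $\psi_N$ be the potential from $p_N$ to $q_N\mathbf 1_{B_N}/a_N$. These targets converge weakly to $\rQ$, and $\psi_N\circ\Pi_N$ is $\rho$-Lipschitz. By Lemma~\ref{lem:pot}, $\psi_N\circ\Pi_N\to\psi$ pointwise.

\emph{Step 3: the second potential.} The closed convex set $C_N:=\{u\in E_N:\psi_N^*(u)\le M\}$ is contained in $\overline{B_N}$. We have
\[
\psi_N^*(\nabla\psi_N(x))=\ip x{\nabla\psi_N(x)}-\psi_N(x)\le2\rho\|x\|.
\]
By the choice of $M$ and the Portmanteau theorem, for large $N$,
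\[
\E\,\rQ\big(\Pi_N^{-1}(C_N-\xi_N)\big)=\int_{C_N}q_N\ge1-\varepsilon/2 .
\]
By Markov's inequality, the closed convex set $\Pi_N^{-1}(C_N-\xi_N)$ has $\rQ$-measure at least $1-\varepsilon$ with probability at least $1/2$. Its erosion by $\varepsilon L$ is $\Pi_N^{-1}(C_N'-\xi_N)$, where
\[
C_N':=\{u\in E_N:\ u+\varepsilon\Pi_NL\subseteq C_N\}.
\]
Condition \eqref{E} therefore gives $\int_{C'_N}q_N\ge\varepsilon/2$.

Since $C_N'$ is convex, there is an open convex set $W_N$, with closure in the interior of $C'_N$, such that $\int_{W_N}q_N\ge\varepsilon/3$. Let $c_N>0$ be smaller than the distance from $W_N$ to $E_N\setminus C_N'$. Let $\varphi_N$ be the potential from $p_N$ to the normalized restriction of $q_N$ to $W_N$. It is $\rho$-Lipschitz.

Take $x\in E_N\setminus\{0\}$ and $u:=\nabla\varphi_N(x)\in W_N$. By convexity, $\varphi_N(x)\le\ip xu$. For every $v\in L$, the point $u':=u+c_Nx/\|x\|+\varepsilon\Pi_Nv$ belongs to $C_N$, and so $\psi_N(x)\ge\ip x{u'}-M$. Maximizing over $v$, we see that $Z_N:=\psi_N-\varphi_N+M$ satisfies
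\begin{equation}\label{Z}
\varepsilon\sn x+c_N\|x\|\le Z_N(x)\le M+2\rho\|x\|\qquad\text{for }x\in E_N.
\end{equation}

\emph{Step 4: the estimate.} Put $\eta_N:=\delta(T-Z_N)$. By \eqref{Z}, $\eta_N\le1$, and $\{\eta_N>0\}$ is a bounded subset of $D_{T/\varepsilon}$. Let $f_N:=g_N(\nabla\psi_N)\det D^2\psi_N$. The Jacobian equations for the two potentials give
\[
\frac{a_Np_N}{\Lambda_\rQ}\le f_N\le a_Np_N,\qquad g_N(\nabla\varphi_N)\det D^2\varphi_N\ge\frac{\varepsilon\,p_N}{3\Lambda_\rQ}\ge e^{-\beta}f_N .
\]
By \eqref{pN} and the choice of $R$, the function $f_N$ satisfies \eqref{f3} with constant $\Lambda'\Lambda_\rQ$. So Lemma~\ref{lem:three} applies. Use it at $\Pi_Nx$, bound $\eta_N$ from below by \eqref{Z}, and let $N\to\infty$. We obtain
\begin{equation}\label{final}
\Delta_{th}\psi(x)\le wt\left(\frac{2t}{\delta(T-M-2\rho S)}\right)^{\alpha}\qquad\text{for }\|x\|\le S,\ t>0.
\end{equation}
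This proves (i).

For (ii), run the argument with the zero seminorm. Any $\Lambda'>\Lambda$ is then allowed, whatever the value of $T$. For fixed $\alpha<(\Lambda'\Lambda_\rQ)^{-1/2}$, we may thus take $\delta=1/T$ for all large $T$. In \eqref{final}, let $T\to\infty$, and then let $\alpha\uparrow(\Lambda\Lambda_\rQ)^{-1/2}$.

\emph{Step 5: proof of (iii).} If $u,u'\in\partial\psi(x)$, then $t\,|\ip{u-u'}h|\le\Delta_{th}\psi(x)$. By (i), $u-u'$ is orthogonal to every direction along which $\rP$ is tame, so $u=u'$. Hence $\bF=\nabla\psi$ exists everywhere, and $\bF\#\rP=\rQ$.

By convexity, $\psi(x\pm th)-\psi(x)\mp t\ip{\bF(x)}h\le\Delta_{th}\psi(x)$. For any convex function $\phi$ and any $u\in\partial\phi(x)$, it follows that
\begin{equation}\label{interp}
|\ip{u-\bF(x)}h|\le\frac2t\max_{y\in\{x,\,x\pm th\}}|\phi(y)-\psi(y)|+\frac{\Delta_{th}\psi(x)}t .
\end{equation}
Take $\phi=\psi(\cdot+z)$ and $t=\|z\|^{1/(1+\alpha)}$. This gives
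\[
|\ip{\bF(x+z)-\bF(x)}h|\le(2\rho+C)\|z\|^{\alpha/(1+\alpha)}\qquad\text{for }\|x\|\le S.
\]
For uniformly tame $\rP$, this holds for all $x$ by (ii). Since $\bF$ is bounded and the directions $h$ span a dense subspace, $\bF$ is norm-to-weak continuous.

If $K$ is compact, these directions also control the norm on $K$. For each $\theta>0$ there are finitely many of them, $h_1,\dots,h_k$, and $\theta'>0$, such that
\begin{equation}\label{cpt}
u,u'\in K,\quad\max_{i\le k}|\ip{u-u'}{h_i}|<\theta'\quad\Longrightarrow\quad\|u-u'\|<\theta .
\end{equation}
Indeed, the open sets $\{y:|\ip yh|>1/j\}$ cover the compact set $\{y\in K-K:\|y\|\ge\theta\}$. The statements on uniform continuity follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Start with $\mu_0:=\gamma/2$. The measure $\kappa[\mu_0]$ has no atoms, so its support contains two distinct points. There are thus a unit vector $e$ and numbers $a<b$ such that $\kappa[\mu_0]$ gives positive mass to both
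\[
O_-:=\{\ip e\cdot<a\}\qquad\text{and}\qquad O_+:=\{\ip e\cdot>b\}.
\]
Apply Lemma~\ref{lem:move} repeatedly, with $R=n$ at step $n$. We obtain measures $\mu_n=\mu_{n-1}+g_n\gamma$, with mass deficits $m_n=\frac12(\frac23)^n$, such that $\kappa[\mu_n]$ gives positive mass to $O_-$ and $O_+$. On each $D_R$, only finitely many terms of $f:=\frac12+\sum_ng_n$ are nonzero. So $f$ is a smooth probability density with respect to $\gamma$, and it is bounded on each $D_R$.

Let $\psi_n$ be the potential for $(\mu_n+m_n\delta_0,\rQ)$. Since $\partial\psi_n(0)$ meets both half-spaces, $\psi_n(te)\ge bt$ and $\psi_n(-te)\ge-at$ for $t>0$. The sources converge to $f\gamma$ in total variation. By Lemma~\ref{lem:pot},
\begin{equation}\label{kink}
\psi(0)=0,\qquad\psi(te)\ge bt,\qquad\psi(-te)\ge-at\qquad\text{for all }t>0.
\end{equation}
Thus $\psi$ is not differentiable at $0$.

Finally, $\ip ux\ge\psi(x)$ whenever $u\in\partial\psi(x)$. With \eqref{kink}, this shows that $\ip ue\ge b-2\rho t$ for $x\in\mathcal B(te,t^2)$, and that $\ip ue\le a+2\rho t$ for $x\in\mathcal B(-te,t^2)$. These balls have positive probability. So no version of $\ip{\nabla\psi}e$ is continuous at $0$.
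\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reg} shows that (i) implies (ii). The measures in (iii) are tame, so (ii) implies (iii). If (i) fails, then $\dim\HH=\infty$ by Proposition~\ref{prop:E}, and (iii) fails by Theorem~\ref{thm:irr}.
\end{proof}

\section{Glivenko--Cantelli theorems for empirical ranks}

\subsection{Uniform consistency on bounded sets and on the whole space}

In this section, $\rQ$ satisfies the assumptions of Theorem~\ref{thm:main}, and its support $K$ is compact. Let $\rP_n$ be the empirical measure of an i.i.d.\ sample $X_1,\dots,X_n$ from $\rP$. Let $\rQ_n$ be probability measures on $K$ that converge weakly to $\rQ$, almost surely if they are random. The choice $\rQ_n=\rQ$ gives the semi-discrete ranks of \cite{CGHH,GS}. A uniform measure on $n$ grid points gives the ranks defined by optimal assignment, as in \cite{HBCM}.

An \emph{empirical potential} is a potential $\psi_n$ for $(\rP_n,\rQ_n)$ with $\partial\psi_n(\HH)\subseteq K$. The ranks assigned to $X_i$ by the associated coupling $\pi_n$ belong to $\partial\psi_n(X_i)$. As in \cite{GHS}, the error takes all subgradients into account:
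\[
\mathcal E_n(B):=\sup_{x\in B}\ \sup_{u\in\partial\psi_n(x)}\|u-\bF(x)\|,\qquad B\subseteq\HH .
\]

For convergence on the whole space, we must specify $\psi_n$ away from the data. Given any potential $\tilde\psi_n$ for $(\rP_n,\rQ_n)$, set
\begin{equation}\label{ext}
\theta_n(u):=\max_{i\le n}\{\ip{X_i}u-\tilde\psi_n(X_i)\}+\mathrm{const},\qquad\psi_n(x):=\max_{u\in K}\{\ip xu-\theta_n(u)\},
\end{equation}
with the constant chosen so that $\min_K\theta_n=0$. If $(X_i,u)\in\supp\pi_n$, the first maximum is attained at $i$, and the second one, for $x=X_i$, is attained at $u$. So $X_i\in\partial\theta_n(u)$ and $u\in\partial\psi_n(X_i)$. Hence $\psi_n$ is an empirical potential with the same coupling, and the ranks are unchanged.

We also need to relate the tails of $\rP$ to the small balls of the reference. Assume that there are deterministic positive sequences $m_k$ and $R_k$, the latter nondecreasing, with two properties. First, almost surely, for all large $n$,
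\begin{equation}\label{grid}
\rQ_n(\mathcal B(u,2^{-k}))\ge m_k\qquad\text{for all $u\in K$ and all $k\ge1$ with }nm_k\ge1 .
\end{equation}
Second,
\begin{equation}\label{tail}
\sum_k2^{-k}R_k<\infty\qquad\text{and}\qquad\sum_k\frac{\rP(\|x\|>R_k)}{m_k}<\infty .
\end{equation}

\begin{Theorem}\label{thm:GC}
\begin{enumerate}[(i)]
\item Assume \eqref{E}, and let $\rP$ be tame. Almost surely, $\mathcal E_n(B)\to0$ for every bounded set $B$ and every choice of empirical potentials.
\item If \eqref{E} fails, there is a tame $\rP$, with a smooth density with respect to any given nondegenerate Gaussian measure, for which the following holds. Almost surely, there is no map $\bF:\HH\to\HH$ such that $\mathcal E_n(\mathcal B(0,1))\to0$.
\item Let $\rP$ be uniformly tame, and assume \eqref{grid} and \eqref{tail}. For the empirical potentials \eqref{ext},
\[
\sup_{x\in\HH}\ \sup_{u\in\partial\psi_n(x)}\|u-\bF(x)\|\longrightarrow0\qquad\text{a.s.}
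\]
In particular, if the optimal assignment gives $X_i$ the rank $\bF_n(X_i)$, then $\max_{i\le n}\|\bF_n(X_i)-\bF(X_i)\|\to0$ a.s.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:cube}
Let $\rQ$ be a cube measure on an infinite-dimensional space. Let $\rQ_n$ be either $\rQ$ or the empirical measure of $n$ independent draws from $\rQ$. Let $X\sim\rP$, with $\rP$ uniformly tame. The conclusion of Theorem~\ref{thm:GC}(iii) holds in each of the following cases:
\begin{enumerate}[(i)]
\item $\lambda_j=2^{-j}$, and $\E\exp(\|X\|^c)<\infty$ for some $c>0$;
\item $\lambda_j=j^{-a}$ with $a>1$, and $\E\exp(c\|X\|^2)<\infty$ for some $c>0$.
\end{enumerate}
\end{Corollary}

By Fernique's theorem, both moment conditions hold for Gaussian laws, for their bounded perturbations, for bounded signals in Gaussian noise, and for the diffusions of example~(c). Some comments on the assumptions follow.

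\begin{itemize}
\item[(a)] [A tail condition is needed in part (iii)] Let $\rQ_n=\rQ$ be a cube measure. Let $X=G+Se_1$, where $G$ is nondegenerate Gaussian and $1/\log S$ is uniform on $(0,1)$, independent of $G$. This law is uniformly tame. With probability tending to one, $\max_i\|G_i\|\le n$, and the largest value $S_{i_*}$ exceeds all the others by at least $n^3$.

On that event, let $(X_{i_*},u)$ and $(X_i,u')$ belong to $\supp\pi_n$, with $i\ne i_*$. Monotonicity gives $\ip{u'-u}{e_1}\le4\rho/n^2$. The points coupled with $X_{i_*}$ carry mass $1/n$, so we may choose $u$ with $\ip u{e_1}\le\lambda_1(1-2/n)$. For large $n$, the whole slab $\{u'\in K:\ip{u'}{e_1}>\lambda_1(1-1/n)\}$ is then contained in $\partial\psi_n(X_{i_*})$. Hence $\mathcal E_n(\HH)\ge\lambda_2$. We do not claim that \eqref{tail} is the weakest possible condition.

\item[(b)] [The hypothesis used in $\R^d$ does not suffice] Let $\dim\HH=\infty$. By Proposition~\ref{prop:E}(iv) and Theorem~\ref{thm:GC}(ii), smoothness and two-sided bounds on every norm ball do not imply uniform consistency, even on the unit ball. This is so for every reference measure considered in this section.

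\item[(c)] [Questions left open] The spherical reference of \cite{GHS} is covered by Theorem~\ref{thm:irr}, but our positive results require essential log-concavity. We also do not address the injectivity of $\bF$ at every point, the optimality of the exponent in Theorem~\ref{thm:reg}(ii), or rates of uniform convergence.
\end{itemize}

\subsection{Proofs of Theorem~\ref{thm:GC} and Corollary~\ref{cor:cube}}

The following lemma gives compactness of the dual potentials up to the boundary of $K$. Its proof is a chaining argument in the manner of Dudley \cite{Dudley}.

\begin{Lemma}\label{lem:chain}
Assume \eqref{grid} and \eqref{tail}. Almost surely, the functions $\theta_n$ in \eqref{ext} are equicontinuous on $K$.
\end{Lemma}

\begin{proof}
For a Borel set $A$, the sequence $\rP_n(A)$ is a reversed martingale. Doob's inequality gives $\mathbb P(\sup_n\rP_n(A)\ge m)\le\rP(A)/m$. By \eqref{tail} and the Borel--Cantelli lemma, there is almost surely a $k_0$ such that
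\[
\rP_n(\|x\|>R_k)<m_k\qquad\text{for all $n\ge1$ and }k\ge k_0 .
\]
Let $n$ be large enough for \eqref{grid} to hold; the finitely many remaining $\theta_n$ are Lipschitz.

We claim that, for every $u\in K$ and $k\ge k_0$, there is $u_k\in K\cap\mathcal B(u,2^{-k})$ at which $\theta_n$ has a subgradient of norm at most $R_k$. If $nm_k\ge1$, the set $\{\|x\|\le R_k\}\times\mathcal B(u,2^{-k})$ has positive $\pi_n$-measure. It therefore contains a point $(X_i,u_k)$ of $\supp\pi_n$, and $X_i\in\partial\theta_n(u_k)$. If $nm_k<1$, then $\rP_n(\|x\|>R_k)<1/n$, so all the observations have norm at most $R_k$. In that case take $u_k=u$.

If a convex function has subgradients of norm at most $R$ at two points, its values there differ by at most $R$ times their distance. Hence
\[
|\theta_n(u_j)-\theta_n(u_{j+1})|\le3\cdot2^{-j-1}R_{j+1}.
\]
Since $\theta_n$ is continuous, summation gives $|\theta_n(u)-\theta_n(u_k)|\le3\sum_{j>k}2^{-j}R_j$. Now let $u,u'\in K$ with $\|u-u'\|\le2^{-k}$. Then $|\theta_n(u_k)-\theta_n(u'_k)|\le3\cdot2^{-k}R_k$, and therefore
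\[
|\theta_n(u)-\theta_n(u')|\le6\sum_{j\ge k}2^{-j}R_j .
\]
The right-hand side does not depend on $n$ and tends to zero as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GC}]
Almost surely, $\rP_n\to\rP$ and $\rQ_n\to\rQ$ weakly. On that event, $\psi_n\to\psi$ pointwise by Lemma~\ref{lem:pot}.

(i) The functions $\psi_n$ and $\psi$ are $1$-Lipschitz for the seminorm $x\mapsto\max_{u\in K}|\ip xu|$. Since $K$ is compact, bounded subsets of $\HH$ are totally bounded for that seminorm. So $\psi_n\to\psi$ uniformly on bounded sets. Let $\rP$ be tame along $h$. By \eqref{interp} and Theorem~\ref{thm:reg}(i), for every $t>0$,
\[
\limsup_{n\to\infty}\ \sup_{x\in B}\ \sup_{u\in\partial\psi_n(x)}|\ip{u-\bF(x)}h|\le Ct^\alpha .
\]
Let $t\to0$, and conclude by \eqref{cpt}.

(ii) Take $\rP=f\gamma$ from Theorem~\ref{thm:irr}. Suppose that $\epsilon_n:=\mathcal E_n(\mathcal B(0,1))\to0$ for some map $\bF$. Passing to the limit in the subgradient inequality gives $\bF(x)\in\partial\psi(x)$ on the unit ball. By \eqref{kink},
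\[
\ip{\bF(te)-\bF(-te)}e\ge b-a\qquad\text{for }0<t\le1 .
\]
On the other hand, the one-sided derivatives of the convex function $t\mapsto\psi_n(te)$ have the form $\ip ue$ with $u\in\partial\psi_n(te)$. They are thus within $\epsilon_n$ of $\ip{\bF(te)}e$ for $|t|\le1$. As $t\downarrow0$ and as $t\uparrow0$, they converge to the right and left derivatives at $0$. Both of these are within $\epsilon_n$ of $\ip{\bF(0)}e$. Hence $b-a\le4\epsilon_n$ for all $n$, a contradiction.

(iii) The functions $\theta_n$ are equicontinuous on the compact convex set $K$, by Lemma~\ref{lem:chain}, and they have minimum zero. By the Arzel\`a--Ascoli theorem, they form a relatively compact subset of $C(K)$. From \eqref{ext},
\[
\sup_\HH|\psi_n-\psi_{n'}|\le\max_K|\theta_n-\theta_{n'}|.
\]
So every subsequence of $\psi_n$ has a further subsequence that converges uniformly on $\HH$, and the limit can only be $\psi$. Hence $\sup_\HH|\psi_n-\psi|\to0$. Now repeat the end of the proof of (i) with $B=\HH$, using Theorem~\ref{thm:reg}(ii).
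\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
Put $b_k:=\inf_{u\in K}\rQ(\mathcal B(u,2^{-k}))$. We first check \eqref{grid} with $m_k:=b_{k+2}^2/2$. This is clear if $\rQ_n=\rQ$.

For an i.i.d.\ grid, take a maximal subset of $K$ whose points are more than $2^{-k-1}$ apart. The balls of radius $2^{-k-2}$ about these points are disjoint, so there are at most $1/b_{k+2}$ of them. Every ball $\mathcal B(u,2^{-k})$ with $u\in K$ contains one of them. If $nm_k\ge1$, then $b_{k+2}\ge n^{-1/2}$. By Chernoff's bound, each small ball then has $\rQ_n$-mass below $b_{k+2}/2$ with probability at most $e^{-\sqrt n/8}$. Since $b_k=O(2^{-k})$, only $O(\log n)$ values of $k$ are involved. A union bound and the Borel--Cantelli lemma give \eqref{grid}.

Next, suppose that $8\sum_{j>N}\lambda_j^2\le r^2$. Requiring each of the first $N$ coordinates to be within $r/\sqrt{2N}$ of the corresponding coordinate of $u\in K$ gives
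\[
\rQ(\mathcal B(u,r))\ge\prod_{j\le N}\min\Big\{1,\frac r{2\lambda_j\sqrt{2N}}\Big\}.
\]
In case (i), this yields $\log(1/m_k)=O(k^2)$, and \eqref{tail} holds with $R_k=2^{k/2}$. In case (ii), it yields $\log(1/m_k)=O(k\,2^{2k/(2a-1)})$. Then \eqref{tail} holds with $R_k=2^{\tau k}$, for any $\tau$ such that $1/(2a-1)<\tau<1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADM} S.~Alesker, S.~Dar, and V.~Milman. A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$. \emph{Geom. Dedicata} 74 (1999), 201--212.

\bibitem{AC} B.~Andrews and J.~Clutterbuck. Proof of the fundamental gap conjecture. \emph{J. Amer. Math. Soc.} 24 (2011), 899--916.

\bibitem{BK} V.~I.~Bogachev and A.~V.~Kolesnikov. Sobolev regularity for the Monge--Amp\`ere equation in the Wiener space. arXiv:1110.1822.

\bibitem{Borell} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974), 239--252.

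\bibitem{Caf91} L.~A.~Caffarelli. Some regularity properties of solutions of Monge Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem{Caf92} L.~A.~Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5 (1992), 99--104.

\bibitem{Caf00} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000), 547--563.

\bibitem{CGHH} V.~Chernozhukov, A.~Galichon, M.~Hallin, and M.~Henry. Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann. Statist.} 45 (2017), 223--256.

\bibitem{CEF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7101--7112. arXiv:1902.07621.

\bibitem{BGI} E.~del Barrio, A.~Gonz\'alez-Sanz, and H.~Inouzhe Valdes. Projection methods for transport-based quantiles in Hilbert spaces. arXiv:2612.07374 (2026).

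\bibitem{Dudley} R.~M.~Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1 (1967), 290--330.

\bibitem{FU} D.~Feyel and A.~S.~\"Ust\"unel. Solution of the Monge--Amp\`ere equation on Wiener space for general log-concave measures. \emph{J. Funct. Anal.} 232 (2006), 29--55.

\bibitem{Fig18} A.~Figalli. On the continuity of center-outward distribution and quantile functions. \emph{Nonlinear Anal.} 177 (2018), 413--421.

\bibitem{GS} P.~Ghosal and B.~Sen. Multivariate ranks and quantiles using optimal transport: consistency, rates and nonparametric testing. \emph{Ann. Statist.} 50 (2022), 1012--1037.

\bibitem{GHS} A.~Gonz\'alez-Sanz, M.~Hallin, and B.~Sen. Monotone measure-preserving maps in Hilbert spaces: existence, uniqueness, and stability. arXiv:2305.11751 (version of May 2023).

\bibitem{GoSy} N.~Gozlan and M.~Sylvestre. Global regularity estimates for optimal transport via entropic regularisation. arXiv:2501.11382 (2025).

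\bibitem{Gw1} M.~Gw\'o\'zd\'z. Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets. arXiv:2608.15906 (2026).

\bibitem{Gw2} M.~Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052 (2026).

\bibitem{HBCM} M.~Hallin, E.~del Barrio, J.~Cuesta-Albertos, and C.~Matr\'an. Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. \emph{Ann. Statist.} 49 (2021), 1139--1165.

\bibitem{HLT} J.-Y.~Hung, J.~Liu, and N.~Trudinger. A new approach to interior estimates for fully nonlinear elliptic equations. arXiv:2610.15457 (2026).

\bibitem{McCann} R.~J.~McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{ST} W.~Schachermayer and J.~Teichmann. Characterization of optimal transport plans for the Monge--Kantorovich problem. \emph{Proc. Amer. Math. Soc.} 137 (2009), 519--529.

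\bibitem{Zaj} L.~Zaj\'{\i}\v{c}ek. On the differentiation of convex functions in finite and infinite dimensional spaces. \emph{Czechoslovak Math. J.} 29 (1979), 340--348.

\end{thebibliography}

\end{document}
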